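\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[Invaded States in Random Environments]{Invaded States of KPP Equations with Local or Nonlocal Diffusion: the Influences of Initial Data and Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the state left behind a KPP invasion front when dispersal and growth are stationary ergodic in space and time and the growth rate changes sign. The dimension is arbitrary, and the dispersal may be local or nonlocal and asymmetric. Let $\lambda$ be the growth exponent of the linearized equation. If $\lambda>0$, there is a minimal positive stationary state, and every localized solution converges to it in the mean behind the front. If the environment has a finite range of dependence in time, a positive stationary state exists if and only if $\lambda>0$, so the critical population dies out. The state is then unique, and it attracts every nontrivial solution exponentially fast inside the spreading cone. Ergodicity alone does not give uniqueness: we construct a smooth bounded ergodic field $r$ with $\lambda>0$ for which $u_t=u_{xx}+u(r-u)$ has a continuum of positive stationary states.
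\end{abstract}
\maketitle

\section{Introduction}

Since the work of Fisher and of Kolmogorov, Petrovskii and Piskunov, biological invasions have been modelled by coupling dispersal with self-limited growth. Real habitats fluctuate, and some places are hostile at some times. This leads to the equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t=\D u+u\,g(t,x,u,\omega),&&t>0,\ x\in\R^d,\\
&u(0,x)=u_0(x),&&x\in\R^d.
\end{aligned}\right.
\end{equation}
Here $u$ is the population density, $\omega$ is a random environment, and $\D$ is a diffusion with drift or a nonlocal dispersal operator. The per capita growth rate $g$ decreases with $u$. Its value $r=g(t,x,0,\omega)$ at zero density may take both signs. The model case is $u_t=\Delta u+u(r-u)$.

One can ask how fast the invasion front moves, and what it leaves behind. This paper is about the second question. The candidates are the \emph{stationary states}, that is, the solutions defined for all $t\in\R$ which are stationary random fields.

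\subsection{A short review of earlier work}

In periodic habitats the picture is classical. The sign of a principal eigenvalue decides whether a positive periodic state exists. That state is unique and describes the population behind the front; see Berestycki et al.\ \cite{BHRoq}, Nadin \cite{Nadin} and, for nonlocal dispersal, Shen and Zhang \cite{SZ}. Uniqueness has been extended to nonperiodic media by Berestycki et al.\ \cite{BHN,BHRos}, Kong and Shen \cite{KS} and Onyido and Shen \cite{OS}. These results concern states that are bounded away from zero, or assume conditions that force this. A random environment typically contains arbitrarily large hostile regions, and then every state has infimum zero. Random coefficients have been treated in bounded domains \cite{MS} and when they depend on time only \cite{SS}.

For random media in the whole space, the speed of the front was studied by G\"artner and Freidlin \cite{GF}, Lions and Souganidis \cite{LS}, Nolen and Xin \cite{NX}, Berestycki and Nadin \cite{BN}, Liang and Zhou \cite{LZ} and Zlato\v s \cite{Zl}. The closest setting to ours is that of Zhang and Zlato\v s \cite{ZZ}, who allow space-time randomness with decaying temporal correlations. In these works the reaction is positive between $0$ and $1$, so the invaded state is the constant $1$.

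A related threshold problem arises for branching random walks on $\Z^d$ in an environment that is i.i.d.\ in space and time. Comets and Yoshida \cite{CY} showed that the sign of the free energy decides survival when it is nonzero. Garet and Marchand \cite{GM} proved their conjecture that the critical walk dies out. To our knowledge, the sharp threshold, the uniqueness of the state and the convergence to it have all been open for \eqref{eq} with sign-changing $r$.

\subsection{Preview of the results}

The linearization of \eqref{eq} at zero determines a growth exponent $\lambda$ and, when $\lambda>0$, a convex spreading set $\W$.

First, we treat general ergodic environments. If $\lambda>0$, there is a minimal positive stationary state $U_*$, and every compactly supported solution approaches $U_*\mathbf 1_{t\W}$ in the mean (Theorem \ref{thA}). No mixing is assumed, and there is no restriction on the size of the drift.

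Next, we assume a finite range of dependence in time, but no independence in space. We prove that a positive stationary state exists if and only if $\lambda>0$. It is unique, and every nontrivial solution converges to it uniformly and exponentially fast on $t\mathcal K$, for each compact $\mathcal K\subset\operatorname{int}\W$ (Theorem \ref{thB}).

Finally, we show that uniqueness fails in general ergodic environments, already for the logistic equation on the line (Theorem \ref{thC}). There, localized and large initial data lead to different states.

The main tool is the ``forward-backward spreading'' method of Xu, Li and Ruan \cite{XLR,XLR2}. They lower the linearization by a small amount $\eta$, move a small lower solution at one velocity, and restart a smaller one from it at another. In their homogeneous medium two legs suffice. We use chains of arbitrarily many legs, each of which gains or loses a random amount. The logarithm of the amplitude then obeys the recursion of a queue, as in Loynes \cite{Loy}, and the population is of order one whenever this queue is empty. For uniqueness we show that every path of moderate speed meets empty queues a positive fraction of the time.

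Several other ideas are borrowed. The construction of $\W$ follows the usual subadditive route of stochastic homogenization \cite{AS,KV,LS}, and we include it only to be self-contained. The upper bound in Section 3 uses the mass transport principle \cite{LP}. The critical case uses the superadditivity of the polymer free energy \cite{CSY} and a stopping argument like that of Junk \cite{Junk}. The example is hierarchical, in the spirit of Ziliotto \cite{Zil}.

Section 2 defines $\lambda$ and $\W$. Sections 3, 4 and 5 contain the three theorems, in the order above.

\section{The growth exponent and the spreading set}

We write $z=(t,x)$, and $B_\rho(x)$ denotes a closed ball. Let $(\tau_z)_{z\in\R^{1+d}}$ be a jointly measurable, measure preserving, ergodic group action on $(\Omega,\mathcal F,\PP)$. A measurable field $h$ is \emph{stationary} if $h(z+z',\omega)=h(z,\tau_{z'}\omega)$. All coefficients are stationary. We fix constants $C_0,M\ge1$ and $\gamma>0$, and assume throughout that one of the following holds.
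\begin{itemize}
\item[(K1)] $\D u=\operatorname{tr}(aD^2u)+b\cdot\nabla u$, where $C_0^{-1}I\le a\le C_0I$, $|b|\le C_0$, and $a,b$ are $C_0$-Lipschitz in $z$.
\item[(K2)] $\D u=\int k(z,y,\omega)[u(t,x+y)-u(t,x)]dy$, where $\underline k(y)\le k\le\bar k(y)$ and $|k(z,y)-k(z',y)|\le\bar k(y)|z-z'|$. The function $\bar k(y)e^{p|y|}$ is bounded for every $p$. The function $\underline k\ge0$ is continuous, and $0$ lies in the convex hull of $\{\underline k>0\}$.
\end{itemize}
We also assume throughout:
\begin{itemize}
\item[(H)] On $\R^{1+d}\times[0,M]$, $g$ is $C_0$-Lipschitz and $|g|\le C_0$. Moreover $g(z,M)\le0$, and $g(z,u)-g(z,u')\ge\gamma(u'-u)$ for $u\le u'$.
\end{itemize}

Initial data take values in $[0,M]$. They are continuous under (K1) and Borel under (K2), and are called \emph{nontrivial} if $\int u_0>0$. Solutions are classical under (K1) and $C^1$ in $t$ under (K2). The solution operator $\Phi(t,s)$ of \eqref{eq} obeys the comparison principle.

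Let $(X_\sigma)_{\sigma\le t}$ be the Markov process generated by $\D$, run backward in time from $X_t=x$. Its law and expectation are $\mathbf P$ and $\mathbf E$. For bounded Borel $c$ and $\phi$, put
\[
S^c(t,s)\phi(x)=\mathbf E\Big[\exp\Big(\int_s^tc(\sigma,X_\sigma)d\sigma\Big)\phi(X_s)\Big],\qquad S=S^r .
\]
By the Feynman--Kac formula, a bounded solution of $w_t=\D w+cw$ satisfies $w(t)=S^c(t,s)w(s)$. In particular $u(t)\le S(t,0)u_0$. Since $\D e^{p\cdot x}\le C(p)e^{p\cdot x}$, the maximal inequality for supermartingales gives, for each $p>0$, a constant $h_p$ such that
\begin{equation}\label{tail}
\mathbf P\Big(\sup_{s\le\sigma\le t}|X_\sigma-x|\ge\rho\Big)\le2d\,e^{h_p(t-s)-p\rho}.
\end{equation}

The difference of two solutions of \eqref{eq} solves a linear equation with a bounded potential. Hence $\Phi(t,s)$ is continuous under pointwise convergence of initial data. Monotone limits of solutions are solutions, by interior estimates under (K1) and dominated convergence under (K2).

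A \emph{stationary state} is a stationary field with values in $[0,M]$ that almost surely solves the equation for all $t\in\R$. We identify states that agree almost surely at each point. The decreasing limit
\[
U^*(t,\cdot)=\lim_{s\to-\infty}\Phi(t,s)M
\]
is the largest stationary state.

We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}. If $\psi$ is bounded and measurable, then almost surely, for all bounded measurable $\mathcal C\subset\R^{1+d}$,
\begin{equation}\label{erg}
R^{-d-1}\int_{R\mathcal C}\psi(\tau_z\omega)dz\to|\mathcal C|\,\EE\psi\quad\text{as }R\to\infty .
\end{equation}

Fix a continuous, radially nonincreasing $\chi$ with $\mathbf 1_{B_{1/2}(0)}\le\chi\le\mathbf 1_{B_1(0)}$, and put $\chi_x=\chi(\cdot-x)$.

\begin{lemma}\label{harn}
There are deterministic constants $c_0\in(0,1)$ and $C_K$, $K\ge1$, with the following property. Let $w\ge0$ be a bounded solution of $w_t=\D w+cw$ for times $\ge s$, where $|c|\le C_0$. Let $t-s\ge1$ and $|y-x|\le K(t-s)$.
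\begin{itemize}
\item[(i)] If $w(s)\ge\chi_x$, then $w(t)\ge e^{-C_K(t-s)}$ on $B_1(y)$.
\item[(ii)] Suppose that {\rm(K2)} holds, or that $w$ is such a solution for times $\ge s-1$. Then $w(s+1)\ge c_0w(s)$, and
\[
w(t)\ge e^{-C_K(t-s)}\int_{B_1(x)}w(s,x')dx'\quad\text{on }B_1(y).
\]
Under {\rm(K1)} the integral may be replaced by $w(s,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By cutting $[s,t]$ into steps of length between $1$ and $2$, we may assume $t-s\le2$.

Under (K1) we use the Krylov--Safonov inequality \cite{KrS}. It states that if $w\ge0$ is a solution for times $\ge s'-\theta$, then $\sup_{B_\rho(x)}w(s')\le C(\theta,\rho)\inf_{B_\rho(x)}w(t)$ for $s'+\theta\le t\le s'+2$. This gives (ii). It also gives (i), because \eqref{tail} yields $w(s+\theta,x)\ge e^{-C_0}/2$ for a small deterministic $\theta$.

Under (K2), put $k_0(y)=\underline k(-y)$. Then $w_t\ge k_0*w-Cw$, so
\[
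w(t)\ge e^{-2C}\Big(w(s)+\sum_{n\ge1}\frac{k_0^{*n}}{n!}*w(s)\Big).
\]
Write $0$ as a convex combination of points of the open set $O=\{k_0>0\}$. After moving one point slightly, the weights can be taken rational. Thus $0$ lies in an $n$-fold sum $O+\dots+O=\{k_0^{*n}>0\}$. This set is open, so its repeated sums exhaust $\R^d$. Therefore $\sum_{n\ge1}k_0^{*n}/n!$ is positive and lower semicontinuous, hence bounded below on balls. Both claims follow.
\end{proof}

By \eqref{erg} and Lemma \ref{harn}(ii), a stationary state is either zero or almost surely positive everywhere. For $t'-t\ge1$, define the cost of the leg from $z$ to $z'$ by
\[
\ell(z,z')=-\log\min_{B_1(x')}S(t',t)\chi_x .
\]
Since $S(t',t)\chi_x\ge e^{-\ell(z,z')}\chi_{x'}$, legs can be concatenated:
\begin{equation}\label{sub}
\ell(z,z'')\le\ell(z,z')+\ell(z',z'').
\end{equation}
Lemma \ref{harn}(i) gives
\begin{equation}\label{bd}
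-C_0(t'-t)\le\ell(z,z')\le C_K(t'-t)\quad\text{if }|x'-x|\le K(t'-t).
\end{equation}
The next lemma shows that $\ell$ also controls $S\chi_x$ from above.

\begin{lemma}\label{rev}
There is a constant $C_1$ such that, for $\epsilon\in(0,1)$, $N\ge1$, $R\ge R_0(\epsilon,N)$ and $1\le t-s\le R$,
\[
S(t,s)\chi_x(y)\le\exp\big\{C_1\epsilon R-\ell\big((s,x),(t+\epsilon R,y)\big)\big\}+e^{-NR}.
\]
\end{lemma}

\begin{proof}
Under (K1) this follows from Lemma \ref{harn}(ii). Assume (K2). Put $w=S(\cdot,s)\chi_x$, $\rho=\epsilon R-1\ge2$, and
\[
m(\sigma)=\int_{B_\rho(y)}w(\sigma),\qquad e(\sigma,\sigma';y)=\exp\int_\sigma^{\sigma'}\Big(r(\theta,y)-\int k(\theta,y,y')dy'\Big)d\theta .
\]
Since $\chi_x(y)\le Cm(s)$, variation of constants gives
\[
w(t,y)\le Ce(s,t;y)m(s)+C\int_s^te(\sigma,t;y)m(\sigma)d\sigma+Re^{CR}\int_{|y'|>\rho}\bar k .
\]
The last term is at most $e^{-NR}$ for large $R$.

Let $|y'-y|\le\epsilon$. The coefficients are bounded and Lipschitz, so $e(\sigma,t;y)\le e^{C\epsilon R}e(\sigma+\rho,t+\rho;y')$. Covering $B_\rho(y)$ by unit balls and using Lemma \ref{harn}(ii), we get $m(\sigma)\le e^{C\rho}w(\sigma+\rho,y')$. Also
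\[
e(\sigma+\rho,t+\rho;y')\,w(\sigma+\rho,y')\le w(t+\rho,y').
\]
Hence the first two terms are at most $CRe^{C\epsilon R}w(t+\rho,y')$. Average over $y'\in B_\epsilon(y)$ and apply Lemma \ref{harn}(ii) over one more unit of time. This bounds them by $C\epsilon^{-d}Re^{C\epsilon R}\min_{B_1(y)}w(t+\epsilon R)$.
\end{proof}

\begin{theorem}\label{shape}
There is a deterministic convex function $L:\R^d\to\R$, with $L(v)/|v|\to\infty$ as $|v|\to\infty$, such that the following holds almost surely. If $R_n\to\infty$, $z_n/R_n\to z$, $z_n'/R_n\to z'$ and $t<t'$, then
\[
R_n^{-1}\ell(z_n,z_n')\to\Lambda(z'-z),\qquad\text{where }\Lambda(t,x)=tL(x/t).
\]
\end{theorem}

\begin{proof}
Fix $\zeta\in(0,\infty)\times\R^d$. By \eqref{sub}, \eqref{bd} and Kingman's subadditive ergodic theorem \cite{Kin}, $R^{-1}\ell(0,R\zeta)$ converges almost surely and boundedly to some $\Lambda(\zeta,\omega)$. For $z$ with $t\ge1$ and a large fixed $n$, we have $\ell(0,R\zeta)\le\ell(z,z+(R-n)\zeta)+O(1)$. Thus $\Lambda(\zeta,\omega)\le\Lambda(\zeta,\tau_z\omega)$. The two sides have the same law, so they agree almost surely. By ergodicity, $\Lambda$ is deterministic.

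Taking expectations in \eqref{sub} shows that $\Lambda$ is subadditive. It is also positively homogeneous, hence convex and continuous. Put $L(v)=\Lambda(1,v)$. By \eqref{tail}, $L(v)\ge p|v|-h_p-C_0$ for every $p$.

By Egorov's theorem, the convergence for a given $\zeta$ is uniform on an event $E_\zeta$ of positive probability. By \eqref{erg}, almost surely, for all rational $\zeta$, all open boxes $\mathcal Q$ and all large $R$, there is $q\in R\mathcal Q$ with $\tau_q\omega\in E_\zeta$.

Fix a small $\epsilon>0$. Choose $\mathcal Q$ within distance $\epsilon$ of $z+(3\epsilon,0)$, and $\zeta$ within distance $\epsilon$ of $z'-z-(6\epsilon,0)$. The broken line through $z_n,\ q,\ q+R_n\zeta,\ z_n'$ gives
\[
\limsup R_n^{-1}\ell(z_n,z_n')\le\Lambda(\zeta)+C\epsilon .
\]
Now choose $\mathcal Q$ near $z-(3\epsilon,0)$ and $\zeta$ near $z'-z+(6\epsilon,0)$. The broken line through $q,\ z_n,\ z_n',\ q+R_n\zeta$ gives
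\[
\Lambda(\zeta)\le\liminf R_n^{-1}\ell(z_n,z_n')+C\epsilon .
\]
Let $\epsilon\to0$.
\end{proof}

Let $v_0$ be a minimizer of $L$, and define
\[
\lambda=-L(v_0),\qquad\W=\{v:L(v)\le0\}.
\]
If $\lambda>0$, then $\W$ is compact and convex, with interior $\{L<0\}$. It need not contain the origin.

\begin{corollary}\label{lin}
Almost surely, $T^{-1}\log S(0,-T)1(0)\to\lambda$ as $T\to\infty$. If $\lambda>0$ and $\epsilon>0$, there is $c>0$ such that, almost surely, each solution with compactly supported initial data satisfies $u(t,x)\le e^{-ct}$ for large $t$ and $\operatorname{dist}(x/t,\W)\ge\epsilon$.
\end{corollary}

\begin{proof}
For sequences as in Theorem \ref{shape}, Lemma \ref{rev} yields
\begin{equation}\label{up}
\limsup R_n^{-1}\log S(t_n',t_n)\chi_{x_n}(x_n')\le-\Lambda(z'-z).
\end{equation}
On $B_{KT}(0)$, bound $1$ by a sum of $O(T^d)$ functions $\chi_y$. For large $K$, the contribution of the exterior is negligible by \eqref{tail}. So the upper limit in the first claim is at most $\lambda$. The inequality $1\ge\chi_{-Tv_0}$ gives the lower limit.

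For the second claim, bound $u_0$ by a finite sum of functions $M\chi_y$. Use \eqref{up} for $|x|\le Kt$. For $|x|\ge Kt$, use the bound
\begin{equation}\label{far}
u(t,x)\le C(u_0)\,e^{(C_0+h_1)t-|x|},
\end{equation}
which follows from \eqref{tail}.
\end{proof}

\section{Localized initial data and general ergodic environments}

In this section we assume nothing about the environment beyond ergodicity.

\begin{theorem}\label{thA}
If $\lambda<0$, there is no positive stationary state. If $\lambda>0$, there is a minimal positive stationary state $U_*$. Almost surely, every solution with nontrivial compactly supported initial data then satisfies
\[
\lim_{R\to\infty}\frac1{R^{d+1}}\int_0^R\!\!\int_{\R^d}\big|u(t,x)-U_*(t,x)\mathbf 1_{t\W}(x)\big|\,dx\,dt=0 .
\]
\end{theorem}

The first statement follows from $U^*(0,0)\le MS(0,-T)1(0)$ and Corollary \ref{lin}. For the rest of the section, $\lambda>0$ and
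\[
\Gamma=\{(t,x):t>0,\ x/t\in\operatorname{int}\W\}.
\]

\subsection{Preliminaries}

The following lemma is our version of forward-backward spreading.

\begin{lemma}\label{chain}
Let $\eta\in(0,1)$, $T\ge1$ and $Q=C_0T+\log(C_0/\eta)$. Let $z_0,\dots,z_n$ satisfy $1\le t_j-t_{j-1}\le T$, and put $\ell_j=\ell(z_{j-1},z_j)+\eta(t_j-t_{j-1})$. If a solution satisfies $u(t_0)\ge e^{-Y}\chi_{x_0}$, then on $B_1(x_n)$,
\[
-\log u(t_n,\cdot)\le\max\Big\{Y+\sum_{j=1}^n\ell_j,\ \ Q+\max_{1\le l\le n}\sum_{j=l}^n\ell_j\Big\}.
\]
\end{lemma}

\begin{proof}
On $[t_0,t_1]$, the function
\[
\underline u=e^{-\max\{Y,Q\}}e^{-\eta(t-t_0)}S(t,t_0)\chi_{x_0}
\]
is at most $\eta/C_0$. Hence $g(z,\underline u)\ge r-\eta$, and $\underline u$ is a lower solution. It follows that $u(t_1)\ge e^{-Y_1}$ on $B_1(x_1)$, where $Y_1=\max\{Y,Q\}+\ell_1$. Restart from $e^{-Y_1}\chi_{x_1}$ and iterate.
\end{proof}

Long legs show that solutions are not exponentially small in $\Gamma$.

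\begin{lemma}\label{subexp}
Almost surely, for every solution with nontrivial initial data and every compact $\mathcal C\subset\Gamma$, we have $R^{-1}\log\inf_{R\mathcal C}u\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{harn}, $u(2)\ge e^{-Y}\chi_0$ for some $Y$. Let $z_n/R_n\to(t,tv)\in\Gamma$, and take $\eta<\min\{1,-L(v)\}$. Cut the segment from $(2,0)$ to $z_n$ into $J$ equal legs. By Theorem \ref{shape}, all the $\ell_j$ are negative for large $n$. Lemma \ref{chain} gives $-\log u(z_n)\le C_0tR_n/J+o(R_n)$. Since $J$ is arbitrary and $u\le M$, the claim follows.
\end{proof}

Short legs with velocity $v_0$ then raise a small density to order one.

\begin{lemma}\label{loynes}
Almost surely,
\[
\nu(\omega):=\inf_{s\ge1}\ \min_{B_1(0)}\Phi(0,-s)\big[e^{-\lambda s/4}\chi_{-sv_0}\big]>0 .
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{\lambda/4,1/2\}$, $\zeta=T(1,v_0)$ and $\xi_j=\ell(-j\zeta,-(j-1)\zeta)+\eta T$. As $T\to\infty$, $\xi_1/T\to\eta-\lambda\le-3\lambda/4$ in $L^1$. For fixed $T$, Birkhoff's theorem shows that $n^{-1}\sum_{j\le n}\xi_j$ converges to a conditional expectation of $\xi_1$. So, with probability tending to $1$ as $T\to\infty$, there is $A=A(\omega,T)$ such that
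\[
\sum_{j\le n}\xi_j\le A-\lambda nT/2\quad\text{for all }n\ge0 .
\]
Write $s=nT+\theta$ with $1\le\theta<T+1$. Join $-s(1,v_0)$ to $0$ by one leg of duration $\theta$ and $n$ legs of duration $T$. By Lemma \ref{chain} and \eqref{bd}, on the above event,
\[
-\log\nu\le\sup_{s\ge1}\max\{\lambda s/4-\lambda nT/2,\ Q\}+A+CT<\infty .\qedhere
\]
\end{proof}

\subsection{Lower bounds of the invaded state}

\begin{proof}[Proof of Theorem \ref{thA} (construction of $U_*$ and lower bounds)]
For integers $m\ge1$ and real $s\ge1$, put
\[
\phi_{m,s}(x)=e^{-s/m}\chi\Big(\frac x{ms}\Big),\qquad\Theta_{m,s}(t)=\Phi(t,-s)\phi_{m,s},
\]
\[
\Theta_m^N=\inf_{s\ge N}\Theta_{m,s},\qquad\Theta=\lim_{m\to\infty}\lim_{N\to\infty}\Theta_m^N .
\]
Both limits are increasing. The infimum is measurable because $\Theta_{m,s}$ is continuous in $s$. Under (K1), $\Theta_m^N$ (for $t>1-N$) and $\Theta$ are continuous, by interior estimates.

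For fixed $(t_0,x_0)$ and large $s$, we have $\phi_{m,s}(\cdot+x_0)\le\phi_{2m+1,s+t_0}$. Hence $\Theta(z+z_0,\omega)\le\Theta(z,\tau_{z_0}\omega)$. Using $-z_0$ gives the reverse inequality, so $\Theta$ is stationary.

By comparison, $\Theta_m^N(t)\ge\Phi(t,t')\Theta_m^N(t')$ for $t>t'>1-N$. In the limit, $\Theta(t)\ge\Phi(t,t')\Theta(t')$. Therefore
\[
U_*(t)=\lim_{t'\to-\infty}\Phi(t,t')\Theta(t')
\]
is a decreasing limit. It is a stationary state, and $U_*\le\Theta$.

For large $m$ we have $\phi_{m,s}\ge e^{-\lambda s/4}\chi_{-sv_0}$ for all $s\ge1$. So $\Theta(0,\cdot)\ge\nu\chi_0$ by Lemma \ref{loynes}. By stationarity, the probability that $\Theta(-s,\cdot)\ge e^{-\lambda s/4}\chi_{-sv_0}$ tends to $1$ as $s\to\infty$. On that event $\Phi(0,-s)\Theta(-s)\ge\nu\chi_0$. Hence $U_*(0,0)\ge\nu>0$ almost surely.

Now fix $m$, $N$ and a compact $\mathcal C\subset\Gamma$. Choose $\delta>0$ so small that the closed $(m+1)\delta$-neighbourhood of $\mathcal C$ lies in $\Gamma$, and put $s=\delta R$. By Lemma \ref{subexp}, for large $R$ and all $(t,x)\in R\mathcal C$ we have $u(t-s,x+\cdot)\ge\phi_{m,s}$. Thus $u(z)\ge\Theta_m^N(0,\tau_z\omega)$ on $R\mathcal C$, and \eqref{erg} gives
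\[
\limsup_{R\to\infty}R^{-d-1}\int_{R\mathcal C}(U_*-u)_+\le|\mathcal C|\,\EE\big(U_*(0)-\Theta_m^N(0)\big)_+ .
\]
Let $N\to\infty$ and then $m\to\infty$. Since $U_*\le\Theta$, we obtain
\begin{equation}\label{low}
R^{-d-1}\int_{R\mathcal C}(U_*-u)_+\to0 .\qedhere
\end{equation}
\end{proof}

\subsection{Upper bounds of the invaded state}

\begin{proof}[Proof of Theorem \ref{thA} (upper bounds and minimality)]
Let $U$ be any positive stationary state, and write $\hat S=S^{g(\cdot,U)}$. Then $\hat S(t,0)U(0)=U(t)$. Since $g$ decreases in $u$, the function $u-U$ solves a linear equation with a bounded potential $c\le g(\cdot,U)$. Hence
\begin{equation}\label{uU}
u(t)-U(t)\le S^c(t,0)u_0\le\hat S(t,0)u_0 .
\end{equation}

By Lemma \ref{harn}(ii), $U(0,\cdot)\ge\mu(y)$ on $B_1(y)$, where
\[
\mu(y)=e^{-C}\int_{B_1(y)}U(-1,x)dx>0
\]
and $C$ is deterministic. Thus $\int\mu(y)\chi_y\,dy\le|B_1|\,U(0,\cdot)$. Apply $\hat S(t,0)$ and evaluate at $x=0$:
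\[
\int\mu(y)\,\hat S(t,0)\chi_y(0)\,dy\le|B_1|M .
\]
By stationarity, the integrand has the same expectation as $\mu(0)\hat S(t,0)\chi_0(-y)$. Therefore
\[
\EE\big[\mu(0)\,\|\hat S(t,0)\chi_0\|_{L^1}\big]\le|B_1|M\quad\text{for all }t\ge0 .
\]
It follows that $\int_0^\infty(1+t)^{-3/2}\|\hat S(t,0)\chi_y\|_{L^1}dt<\infty$ almost surely, for $y=0$ and hence for all rational $y$. A compactly supported $u_0$ is bounded by a finite sum of functions $M\chi_y$. So \eqref{uU} gives
\begin{equation}\label{upp}
\int_0^R\!\!\int_{\R^d}(u-U)_+\,dx\,dt=O(R^{3/2})=o(R^{d+1}).
\end{equation}

Combining \eqref{low}, \eqref{upp} and \eqref{erg}, we get $\EE(U_*(0)-U(0))_+=0$. Thus $U_*$ is minimal.

With $U=U_*$, \eqref{low} and \eqref{upp} give the asserted convergence on $R\mathcal C$ for every compact $\mathcal C\subset\Gamma$. Corollary \ref{lin} and \eqref{far} give it away from the closure of $\Gamma$. The remaining region has arbitrarily small volume relative to $R^{d+1}$, because $\partial\W$ is a null set.
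\end{proof}

\section{Arbitrary initial data and environments with finite memory}

We now add an assumption on the dependence in time. Any finite range reduces to the following one after rescaling time.
\begin{itemize}
\item[(T)] For every $t$, the coefficients on $(-\infty,t]\times\R^d$ are independent of those on $[t+1,\infty)\times\R^d$.
\end{itemize}

\begin{theorem}\label{thB}
Assume {\rm(T)}.
\begin{itemize}
\item[(i)] If $\lambda\le0$, then $U^*=0$, and $\sup_x\EE u(t,x)\to0$ as $t\to\infty$ for every solution.
\item[(ii)] If $\lambda>0$, then $U^*$ is the only positive stationary state. For each compact $\mathcal K\subset\operatorname{int}\W$ there is $c>0$ such that, almost surely, every solution with nontrivial initial data satisfies
\[
\sup_{x\in t\mathcal K}|u(t,x)-U^*(t,x)|\le e^{-ct}\quad\text{for all large }t .
\]
\end{itemize}
\end{theorem}

For $\lambda>0$ and nontrivial compactly supported data, Corollary \ref{lin} and part (ii) together show that $u-U^*\mathbf 1_{t\W}$ is exponentially small outside the $\epsilon t$-neighbourhood of $t\,\partial\W$.

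\subsection{Extinction at the threshold}

\begin{proof}[Proof of Theorem \ref{thB}(i)]
We have $\EE u(t,x)\le\EE[\Phi(0,-t)M(0)]\to\EE U^*(0,0)$. So it suffices to assume $U^*>0$ and prove $\lambda>0$. Put
\[
Z_n=S(0,-n)1(0),\qquad\mu_n(\phi)=\frac{S(0,-n)\phi(0)}{Z_n},\qquad F_n=S(0,-n)[U^*(-n)](0).
\]
Then $\mu_n$ is a probability measure on $\R^d$. Both $Z_n$ and $\mu_n$ are measurable for the $\sigma$-algebra $\mathcal F_n$ generated by the coefficients in the time interval $[-n,0]$. Since $g(\cdot,U^*)\le r$, the sequence $F_n$ is nondecreasing, and
\begin{equation}\label{FZ}
U^*(0,0)\le F_n\le MZ_n .
\end{equation}

Let $H$ be a positive stationary field such that $H(t,\cdot)$ depends only on the coefficients up to time $t$. Choose $\theta_H>0$ with $\PP(H(0)<2\theta_H)\le1/4$. By (T), the $\mu_n$-measure of $\{H(-n-1,\cdot)<2\theta_H\}$ has conditional expectation at most $1/4$ given $\mathcal F_n$. Markov's inequality gives
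\begin{equation}\label{half}
\PP\big(\mu_n(H(-n-1))\ge\theta_H\mid\mathcal F_n\big)\ge1/2 .
\end{equation}

\textbf{Step 1.} We bound the lower tail of $Z_n$. By Lemma \ref{harn}(ii), $U^*(-n)\ge c_0U^*(-n-1)$. So for $n'\ge n$,
\[
MZ_{n'}\ge F_n\ge c_0Z_n\,\mu_n(U^*(-n-1)).
\]
By \eqref{half} with $H=U^*$, there is $\theta\in(0,1)$ such that
\[
\PP\Big(\inf_{n'\ge n}Z_{n'}\ge\theta Z_n\Bigm|\mathcal F_n\Big)\ge1/2 .
\]
Given $\alpha\in(0,1]$, apply this at the first $n$ with $Z_n<\alpha$. There $Z_n\ge e^{-C_0}\alpha$, because $Z_0=1$ and $Z_n\ge e^{-C_0}Z_{n-1}$. We obtain
\[
\PP\big(\inf_nZ_n<\theta e^{-C_0}\alpha\big)\le\tfrac12\,\PP\big(\inf_nZ_n<\alpha\big).
\]
Hence $\log^-\inf_nZ_n$ has an exponential tail, and $\sup_n\EE\log^-Z_n<\infty$.

\textbf{Step 2.} We show that $Z_n$ is unbounded. Put
\[
H(t)=S(t,t-1)\big[S(t-1,t-2)U^*(t-2)-U^*(t-1)\big].
\]
The bracket is positive because $g(\cdot,U^*)<r$. By Lemma \ref{harn}(ii), $S(t+1,t)H(t)\ge c_0H(t)$. Therefore
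\[
F_{n+3}-F_{n+2}=S(0,-n-1)[H(-n-1)](0)\ge c_0Z_n\,\mu_n(H(-n-1)).
\]
By \eqref{half}, with probability at least $1/2$ we have $\mu_n(H(-n-1))\ge\theta_H$ for infinitely many $n$. On this event \eqref{FZ} gives $F_n\to\infty$, and so $Z_n\to\infty$. By Fatou's lemma and Step 1,
\[
m_n:=\EE\log Z_n\to\infty .
\]

\textbf{Step 3.} For $n'\ge1$, put $Z'=S(-n-1,-n-1-n')1$. Lemma \ref{harn}(ii) gives $Z_{n+n'+1}\ge c_0Z_n\mu_n(Z')$. The function $Z'$ is stationary in $x$ and independent of $\mu_n$. So Jensen's inequality yields
\[
m_{n+n'+1}\ge m_n+m_{n'}+\log c_0 .
\]
By Corollary \ref{lin} and bounded convergence, $m_n/n\to\lambda$. Iterating the last inequality gives $\lambda\ge(m_n+\log c_0)/(n+1)$ for every $n\ge1$. By Step 2, the right side is positive for large $n$.
\end{proof}

\subsection{Uniqueness and exponential convergence}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
Put $\bar u=\Phi(\cdot,0)M$ and $w=\bar u-u\ge0$. It suffices to prove that $w\le e^{-ct}$ on $t\mathcal K$ for large $t$. Indeed, this also applies when $u$ is a positive stationary state, and one exists by Theorem \ref{thA}. Any two such states then have a difference that tends to zero along $(t,tv_0)$, so they coincide by stationarity.

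By (H), $w$ solves a linear equation with a potential at most $g(\cdot,\bar u)-\gamma u$. Hence, for $0\le s<t$,
\begin{equation}\label{fk}
w(t,x)\le\mathbf E\Big[\exp\Big(\int_s^t\big(g(\cdot,\bar u)-\gamma u\big)(\sigma,X_\sigma)d\sigma\Big)\bar u(s,X_s)\Big].
\end{equation}
Without the term $-\gamma u$, the right side equals $\bar u(t,x)\le M$. We shall show that $\int u(\sigma,X_\sigma)d\sigma$ grows linearly along all paths that matter.

Let $T\ge2$ be large and $\delta\in(0,1/4)$ be small and rational. We choose $T$ first. The constants $K_1,\dots,K_4$ below depend on neither. For a large integer $J$, put $n=\lfloor\delta J\rfloor$, and use \eqref{fk} with $t=JT$, $s=(J-n)T$ and $x\in t\mathcal K$.

\textbf{Step 1.} We discard fast paths. For $J-n\le j<J$, let
\[
\rho_j=\sup_{jT\le\sigma\le(j+1)T}|X_\sigma-X_{(j+1)T}|.
\]
By \eqref{tail} and the Markov property, $\mathbf E\exp\sum_j\rho_j\le e^{CnT}$. Call a path \emph{slow} if $\sum_j\rho_j\le K_1nT$. For $K_1$ large, the other paths contribute at most $Me^{-n}$ to \eqref{fk}.

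Define the sites $z_{j,i}=(jT,x_{j,i})$, where $x_{j,i}=jTv_0+iT$ and $i\in\Z^d$. To a slow path we attach a sequence $(i_j)_{J-n\le j<J}$ with $|X_{jT}-x_{j,i_j}|\le\sqrt d\,T$. It satisfies
\begin{equation}\label{adm}
|i_{J-1}|\le K_2J,\qquad\sum_j|i_{j+1}-i_j|\le K_2n .
\end{equation}
The number of sequences satisfying \eqref{adm} is at most
\[
(CJ)^de^{K_2n}\Big(\sum_{i\in\Z^d}e^{-|i|}\Big)^n\le(CJ)^de^{K_3n}.
\]

\textbf{Step 2.} We show that every such sequence meets many favourable sites. Let $\eta=\min\{\lambda/4,1/2\}$ and
\[
\ell_{j,i}=\ell(z_{j-1,i},z_{j,i})+\eta T .
\]
By \eqref{bd}, $\ell_{j,i}\le K_4T$. Call the leg $(j,i)$ \emph{bad} if $\ell_{j,i}>-\lambda T/2$. This event depends only on the coefficients in the time interval $[(j-1)T,jT]$. Its probability $p_T$ tends to $0$ as $T\to\infty$.

Call the site $(j,i)$ \emph{blocked} if, for some $1\le l\le n$,
\[
\ell_{j-l+1,i}+\dots+\ell_{j,i}>-\lambda Tl/4 .
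\]
In that case at least $\beta l$ of these $l$ legs are bad, where $\beta=\lambda/(4K_4+2\lambda)$.

Fix a sequence satisfying \eqref{adm}, and suppose that at least $n/2$ of its sites $(j,i_j)$ are blocked. Scan the indices downward from $J-1$ to $J-n$. At a blocked site, record the corresponding interval $(j-l,j]$, attached to the column $i_j$, and resume the scan at $j-l$. The recorded intervals are disjoint subsets of $[J-2n,J)$, and they cover all blocked indices. They therefore contain at least $\beta n/2$ bad legs with distinct time indices. At least $\beta n/4$ of these indices have the same parity.

By (T), legs with distinct time indices of the same parity are independent. There are at most $3^{2n}$ families of intervals and at most $2^{2n}$ sets of indices. So the event under consideration has probability at most $36^np_T^{\beta n/4}$.

Fix $T$ so that $36e^{K_3}p_T^{\beta/4}\le e^{-1}$. The probability that the event occurs for some sequence is then at most $(CJ)^de^{-n}$, which is summable in $J$. Hence, almost surely, for all rational $\delta$ and all large $J$, every sequence satisfying \eqref{adm} has at least $n/2$ unblocked sites.

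\textbf{Step 3.} We apply forward-backward spreading. For a slow path, each site $z_{j-n,i_j}$ lies within distance $C\delta JT$ of $(JT,x)$. Choose $\delta=\delta(\mathcal K)$ so small that the unit neighbourhoods of all these sites lie in $JT\mathcal C$, for a fixed compact $\mathcal C\subset\Gamma$. By Lemma \ref{subexp}, for large $J$,
\[
u((j-n)T,\cdot)\ge e^{-\lambda Tn/4}\chi_{x_{j-n,i_j}} .
\]
From there, follow $n$ legs with velocity $v_0$. If $(j,i_j)$ is unblocked, Lemma \ref{chain} gives $u(jT,\cdot)\ge e^{-Q}$ on $B_1(x_{j,i_j})$.

A slow path has at most $n/4$ indices with $\rho_j>4K_1T$. So at least $n/4$ indices are unblocked and have $\rho_j\le4K_1T$. For these,
\[
|X_\sigma-x_{j,i_j}|\le(8K_1+\sqrt d)T\quad\text{for }jT\le\sigma\le(j+1)T .
\]
Lemma \ref{harn}(i) then gives $u(\sigma,X_\sigma)\ge\nu_0$ for $jT+1\le\sigma\le(j+1)T$, with a deterministic $\nu_0>0$. Thus $\int_s^tu(\sigma,X_\sigma)d\sigma\ge\nu_0n/4$ on every slow path, and \eqref{fk} yields
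\[
w(JT,x)\le Me^{-n}+Me^{-\gamma\nu_0n/4}\quad\text{for }x\in JT\mathcal K .
\]

Finally, for $JT\le t\le(J+1)T$ we have $w(t,x)\le e^{C_0T}\mathbf Ew(JT,X_{JT})$. Apply the last estimate to a compact neighbourhood of $\mathcal K$ in $\operatorname{int}\W$, and use \eqref{tail}. This gives the claim for all large $t$.
\end{proof}

\section{An environment with infinitely many states}

This section shows that (T) cannot be dropped from Theorem \ref{thB}(ii), and that the word ``minimal'' in Theorem \ref{thA} is needed.

\begin{theorem}\label{thC}
There is a stationary ergodic field $r$ on $\R^{1+1}$, bounded together with all its derivatives, such that the equation
\begin{equation}\label{logi}
u_t=u_{xx}+u(r(t,x,\omega)-u)
\end{equation}
has $\lambda>0$ and a strictly ordered continuum of positive stationary states. In particular $U_*<U^*$.
\end{theorem}

In this environment, localized solutions approach $U_*$, while the solution with $u_0\equiv M$ stays above $U^*$. The example extends to $\R^d$ by making $r$ independent of $x_2,\dots,x_d$.

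We prescribe one state $\bar u$ and define $r$ from it. The state is designed so that the ancestry of a typical point runs through ever thinner populations and feels only a finite amount of competition.

\subsection{Construction of the environment}

We use the backward time $s=-t$. For $n\ge n_0$, with $n_0$ large, put
\[
P_n=2^{n^2},\qquad T_n=2^nP_n,\qquad w_n=100P_{n-1}.
\]
Let $\Omega$ be the compact group of sequences $(\alpha_n,\beta_n)\in(\R/T_n\Z)\times(\R/P_n\Z)$ that are compatible with the natural projections, with its Haar measure. The group $\R^2$ embeds densely in $\Omega$, so it acts ergodically by translations. Each $\alpha_n$ and each $\beta_n$ is uniformly distributed. Put
\[
E_n(s)=\operatorname{dist}(s,\alpha_n+T_n\Z),\qquad D_n(x)=\operatorname{dist}(x,\beta_n+P_n\Z).
\]
Define the wells $V_n$ and the funnels $G_n$ by
\[
V_n=\big(\min\{w_n+D_n,\ 3w_n-D_n\}\big)_+,\qquad G_n=10P_n+D_n-10E_n,
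\]
and let $\Psi_n=\max\{V_n,G_n\}$. Then $V_n\le2w_n$ and $0\le\Psi_n\le11P_n$. Moreover, $\Psi_n$ vanishes outside the grid
\[
\mathcal G_n=\{D_n<3w_n\}\cup\{E_n<2P_n\}.
\]

A given unit ball meets $\mathcal G_n$ with probability $O(2^{-n})$. So $\Psi^0=\sup_n\Psi_n$ is finite on an invariant event of full probability, to which we restrict. It is $1$-Lipschitz in $x$ and $10$-Lipschitz in $s$. Let $\Psi$ be its convolution with a fixed smooth probability density supported in the unit ball. Define
\[
\bar u(t,x)=e^{-\Psi(-t,x)},\qquad r=\bar u+\frac{\bar u_t-\bar u_{xx}}{\bar u}.
\]
The field $r$ and its derivatives are bounded independently of $n_0$. So \eqref{logi} satisfies (K1) and (H), and $\bar u$ is a positive stationary state.

Since $\PP(r(0)\ne1)=O(2^{-n_0})$, we can fix $n_0$ so that $\EE r>0$. Jensen's inequality in the Feynman--Kac formula gives $\EE\log S(0,-T)1(0)\ge T\,\EE r$. Hence $\lambda>0$.

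Let $N$ be $\sqrt2$ times a standard Brownian motion, and let
\[
dX_s=-2\Psi_x(s,X_s)ds+dN_s,\qquad X_0=0 .
\]

\begin{lemma}\label{trans}
For almost every $\omega$, the integral $I=\int_0^\infty e^{-\Psi(s,X_s)}ds$ is finite with positive probability.
\end{lemma}

\begin{proof}
Let $\xi_n$ be the point of $\beta_n+P_n\Z$ nearest to $0$. Let $\sigma_n\le T_n$ be the first positive point of $\alpha_n+T_n\Z$. By the Borel--Cantelli lemma, almost surely, for all large $n$:
\begin{itemize}
\item[(a)] no grid $\mathcal G_j$ with $j>n$ meets $\mathcal B_n=[-2T_n,2T_n]\times[-2P_n,2P_n]$;
\item[(b)] $|\xi_n|\le P_n/2-10w_n$.
\end{itemize}
Indeed, $\mathcal G_j$ meets $\mathcal B_n$ with probability $O(2^{-j})$, and (b) fails with probability $O(4^{-n})$.

Property (a) for $n-1$ has three consequences. First, $V_n=0$ for $|x|\le2P_{n-1}$. Second, $\sigma_n\ge2T_{n-1}+2P_n$. Third, $G_n\le0$ for $-1\le s\le\sigma_n-2P_n$.

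Let $\mathcal N_n$ be the event that
\[
|N_s-N_{s'}|\le|s-s'|+n^3\quad\text{for all }s,s'\in[\sigma_{n-1},\sigma_n].
\]
Apply the maximal inequality to the martingales $e^{\pm N_s-s}$, started at integer times. This shows that $\mathcal N_n$ fails with probability at most $CT_ne^{-n^3/4}$, which is summable.

On $\mathcal N_n$ we have the following trapping property, for time intervals within $[\sigma_{n-1},\sigma_n]$. Suppose that from time $s_0$ on, the drift equals $-2\operatorname{sign}(X_s-\xi)$ whenever $1\le|X_s-\xi|\le\varrho$. Suppose also that $|X_{s_0}-\xi|+n^3+2\le\varrho$. Then
\begin{equation}\label{trap}
|X_s-\xi|\le\max\{1,\ |X_{s_0}-\xi|-(s-s_0)\}+n^3 .
\end{equation}
To see this, integrate from the last time at which $|X-\xi|\le1$, or from $s_0$ if there is none. This proves \eqref{trap} until $|X-\xi|$ reaches $\varrho$, and \eqref{trap} prevents that from happening.

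We claim that, for large $n$, if $\mathcal N_n$ holds and $|X_{\sigma_{n-1}}-\xi_{n-1}|\le n^3$, then
\begin{equation}\label{ind}
\Psi(s,X_s)\ge w_{n-1}/4\ \text{ on }[\sigma_{n-1},\sigma_n],\qquad|X_{\sigma_n}-\xi_n|\le(n+1)^3 .
\end{equation}
Define $s_1$ by $10P_n+D_n(\xi_{n-1})-10(\sigma_n-s_1)=w_{n-1}/2$. Then $P_n-w_n\le\sigma_n-s_1\le2P_n$, so $s_1>\sigma_{n-1}$.

\textbf{Step 1.} The path waits in a well. Let $\sigma_{n-1}-1\le s\le s_1+1$ and $|x-\xi_{n-1}|\le w_{n-1}/4$. Then $(s,x)\in\mathcal B_n$, $V_n=0$ and $G_n\le\frac34w_{n-1}+10$. Also $\Psi_j\le11P_{n-2}<w_{n-1}$ for $j\le n-2$. Hence
\[
\Psi^0=\Psi_{n-1}=|x-\xi_{n-1}|+\max\{w_{n-1},\ 10P_{n-1}-10E_{n-1}(s)\}.
\]
Apply \eqref{trap} with $\varrho=w_{n-1}/4-1$. On $[\sigma_{n-1},s_1]$ we get $|X_s-\xi_{n-1}|\le2n^3$ and $\Psi(s,X_s)\ge w_{n-1}$.

\textbf{Step 2.} A funnel carries it to the next well. Since $|\Psi_x|\le1$, we have $|X_s-X_{s_1}|\le3(s-s_1)+n^3$. So for $s_1\le s\le\sigma_n$,
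\[
G_n(s,X_s)\ge w_{n-1}/2+7(s-s_1)-3n^3 .
\]
As $\Psi\ge G_n-11$, this proves the first part of \eqref{ind}.

For $s\ge s_2:=s_1+w_n$ it also gives $G_n(s,X_s)\ge7w_n$. So $G_n$ exceeds $V_n$ and all $\Psi_j$, $j<n$, on the unit neighbourhood of $(s,X_s)$. If $|X_s-\xi_n|\le P_n/2-1$, this neighbourhood lies in $\mathcal B_n$. There, $\Psi^0=G_n$ equals $|x-\xi_n|$ plus a function of $s$.

We have $|X_{s_2}|\le4w_n$, so (b) gives $|X_{s_2}-\xi_n|\le P_n/2-6w_n$. Moreover $\sigma_n-s_2\ge P_n/2$. Now \eqref{trap} with $\varrho=P_n/2-1$ gives $|X_{\sigma_n}-\xi_n|\le1+n^3$. This proves \eqref{ind}.

Fix a large $n_1=n_1(\omega)$. The event $|X_{\sigma_{n_1}}-\xi_{n_1}|\le1$ has positive probability. It is independent of $\bigcap_{n>n_1}\mathcal N_n$, which also has positive probability. On the intersection, \eqref{ind} holds for all $n>n_1$, and
\[
I\le\sigma_{n_1}+\sum_{n>n_1}T_ne^{-w_{n-1}/4}<\infty .\qedhere
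\]
\end{proof}

\subsection{The continuum of states}

\begin{proof}[Proof of Theorem \ref{thC}]
The function $u=\rho\bar u$ solves \eqref{logi} if and only if
\[
\rho_t=\rho_{xx}+2\frac{\bar u_x}{\bar u}\rho_x+\bar u\,\rho(1-\rho).
\]
Each constant $\theta\in(0,1]$ is a lower solution of this equation, and $1$ is a solution. So the solution that equals $\theta$ at time $-T$ increases, as $T\to\infty$, to a stationary solution $\rho_\theta$ with values in $[\theta,1]$.

For $\theta<\theta'$, the difference of the two solutions started at time $-T$ solves a linear equation with potential at least $-\bar u$. The backward diffusion of this equation is $X$. By the Feynman--Kac formula and Lemma \ref{trans}, almost surely,
\[
\rho_{\theta'}(0,0)-\rho_\theta(0,0)\ge(\theta'-\theta)\,\mathbf Ee^{-I}>0 .
\]
Hence the states $\rho_\theta\bar u$, $0<\theta\le1$, are strictly ordered. In particular $U_*\le\rho_{1/2}\bar u<\bar u\le U^*$.
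\end{proof}

\begin{remark}
We have not treated the case $\lambda=0$ without (T). We also do not know the weakest mixing condition that implies uniqueness.
\end{remark}

\end{document}
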